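# Simultaneous flips and the Teichmüller metric

Claude

*Autonomous unpublished manuscript*

*Abstract.* We compare the simultaneous flip distance between triangulations with the Teichmüller metric on the thick part of Teichmüller space, for all genera and numbers of punctures at once. If triangulations have $\kappa$ arcs, the two distances agree at large scale up to a factor of order $\log\kappa$, and an example shows that this factor is necessary. The proof rests on a distance bound, in terms of intersection and twisting numbers, whose constants do not depend on the surface.

## 1. Introduction

Flip graphs serve as combinatorial models for mapping class groups and Teichmüller spaces. On a fixed surface the model is well understood. The flip graph is quasi-isometric to the thick part of Teichmüller space [DP2], and there are distance formulas for flips [GL] and for the Teichmüller metric [Ra]. The constants in these results depend on the surface, so they say little about how the geometry evolves as the topology grows.

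Disarlo and Parlier [DP1] proposed simultaneous flips, performed in any number of disjoint quadrilaterals, as the counterpart of the Teichmüller metric in this regime. They showed that two triangulations with $\kappa$ arcs are related, up to homeomorphism, by $O(\log^2\kappa)$ simultaneous flips. On the continuous side, Rafi and Tao [RT] showed that the thick part of moduli space has diameter of order $\log\kappa$. These results concern diameters of quotients, and they do not compare the two metrics. Here we prove such a comparison, for every pair of triangulations, and we determine how much is lost in it.

Let $\Sigma$ be a closed orientable surface of genus $g$ with $n\ge1$ marked points, where $3g-3+n\ge1$. Its triangulations have $\kappa=6g-6+3n$ arcs. We take them up to isotopy, and write $d_f$ and $d_s$ for the flip and simultaneous flip distances. Gluing ideal triangles without shear along a triangulation $T$ gives a point $X_T$ of Teichmüller space.

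Fix a Margulis constant $\varepsilon\le1$, so that the set of surfaces of systole at least $\varepsilon$ is connected. Let $d_\varepsilon$ be the path metric that the Teichmüller metric induces on this set. All constants below are independent of $g$ and $n$.

**Theorem 1.1.** *There is a constant $C$ such that any two triangulations $T,T'$ of $\Sigma$ satisfy*
$$d_\varepsilon(X_T,X_{T'})\le d_s(T,T')\le C\log\kappa\,\big(d_\varepsilon(X_T,X_{T'})+\log\kappa\big)$$
*and*
$$d_f(T,T')\le C\kappa\,\big(d_\varepsilon(X_T,X_{T'})+\log\kappa\big).$$

Together with the theorem of Rafi and Tao, this recovers both the $O(\log^2\kappa)$ bound of [DP1] and the $O(\kappa\log\kappa)$ bound of [DP2] for ordinary flips.

One might expect the factor $\log\kappa$ to be removable, but it is not. For a mapping class $\phi$, write $|\phi|_\varepsilon$, $|\phi|_s$ and $|\phi|_f$ for its stable translation lengths in the three metrics.

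**Theorem 1.2.** *For all $g\ge2$ and $n\ge1$ there is a mapping class $\phi$ with*
$$|\phi|_\varepsilon\le C,\qquad |\phi|_s\ge\tfrac12\lfloor\log_2(2g-2)\rfloor,\qquad |\phi|_f\ge g-\tfrac32 .$$

So both multiplicative factors in the upper bounds of Theorem 1.1 have the optimal order when $n=O(g)$.

The upper bounds come from a combinatorial statement in which $\kappa$ does not appear. A *polygon move* cuts $\Sigma$ into polygons along some arcs of a triangulation and retriangulates these polygons. Let $\delta$ be the resulting distance. Let $i(T,T')$ be the total intersection number, and let $\tau(T,T')$ be the largest sum of large twisting numbers over a family of pairwise intersecting curves (see Section 2).

**Theorem 1.3.** *There is a constant $C$ such that*
$$\delta(T,T')\le C\big(\log(2+i(T,T'))+\tau(T,T')\big).$$

Lackenby and Yazdi [LY] bounded the number of flips and twists between one-vertex triangulations, logarithmically in the intersection number and polynomially in $\kappa$. Along the way we obtain the bound $C\kappa\log(2+i(T,T'))$ (Theorem 3.3).

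The proof uses graphs with extra, unmarked vertices, and removes their crossings with $T'$ in parallel. The first main point is that a nonseparating cycle can do the work of a marked point (Lemma 2.3). The second is that the twisting created by the procedure itself can be undone faster than it appears (Section 4).

Several tools are borrowed. We use tree-cotree decompositions [Ep], annular projections [MM], Behrstock's inequality [Be] and the periodicity lemma of Fine and Wilf [FW]. The removal of crossings is in the spirit of the algorithm of Agol, Hass and Thurston [AHT], on which [LY] is based.

**Organization.** Section 2 sets up notation and proves two lemmas about graphs on surfaces. Section 3 describes how crossings are removed. Section 4 controls spiralling and proves Theorem 1.3. Section 5 deduces Theorem 1.1. The last section proves Theorem 1.2 and lists what is left open.

## 2. Preliminaries

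We follow the conventions of [DP1], so triangulations may have loops and multiple arcs. The letter $C$ denotes a constant that may change from line to line. A multiarc *fills* if it cuts $\Sigma$ into polygons. Two triangulations thus differ by a polygon move when their common arcs fill.

**Theorem 2.1** ([BCGMW, Theorem 4.4])**.** *Any two triangulations of an $m$-gon are related by at most $C\log m$ simultaneous flips.*

They are also related by at most $2(m-3)$ flips, by passing through a fan. Hence
$$d_s\le C\log\kappa\cdot\delta\qquad\text{and}\qquad d_f\le2\kappa\,\delta.\tag{1}$$

**Twisting.** Let $\gamma$ be an essential simple closed curve, and consider the compactified annular cover of the punctured surface associated to $\gamma$. A triangulation, or a curve that intersects $\gamma$, determines the set of its lifts that cross this annulus. A hyperbolic structure determines the set of geodesics orthogonal to the core.

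For two such sets, let $d_\gamma$ be one plus the largest intersection number between a member of the first and a member of the second. It satisfies the triangle inequality [MM, Section 2.4]. We set
$$\tau(T,T')=\max\sum_{\gamma\in\mathcal Y}d_\gamma(T,T'),$$
where $\mathcal Y$ ranges over families of pairwise intersecting curves that all satisfy $d_\gamma(T,T')\ge L_0$. The constant $L_0$ is fixed in Lemma 5.3, which does not depend on Sections 3 and 4.

**Maps.** A *map* is a finite graph in $\Sigma$ whose faces are open disks and whose vertices include the marked points. A *cut graph* is a map with one face. A *rooted forest* in a map is a spanning forest with exactly one marked point in each component.

Given a rooted forest $F$ in a map $\Gamma$, collapse each tree to its marked point, then discard trivial loops and repeated arcs. The result is a filling multiarc $[\Gamma,F]$. Subdividing edges or attaching unmarked leaves does not change it, provided $F$ is extended accordingly.

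For filling multiarcs we write $A\approx A'$ if the triangulations containing them are at $\delta$-distance at most $C$. We have
$$\Gamma\subset\Gamma',\ F\subset F'\quad\Longrightarrow\quad[\Gamma,F]\subset[\Gamma',F']\quad\Longrightarrow\quad[\Gamma,F]\approx[\Gamma',F'].\tag{2}$$

In a map with vertex set $V$, a set of edges is nonseparating if and only if it is linearly independent in $H_1(\Sigma,V;\mathbb Z/2)$. Such a set extends to a cut graph: delete the edges dual to a spanning tree of the dual graph that avoids it.

**Lemma 2.2.** *If $F,F'$ are rooted forests in a map $\Gamma$ and $F\cup F'$ is nonseparating, then $[\Gamma,F]\approx[\Gamma,F']$.*

*Proof.* Extend $F\cup F'$ to a cut graph $G\subset\Gamma$. Put a vertex $c$ in its face and join $c$ to every corner by a spoke. Let $Q$ be the set of spokes and $Q_0$ the set of those ending at marked points, and pick $s\in Q_0$.

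Each edge $e$ of $G$ is a diagonal of a quadrilateral of spokes. Let $e^*$ be the other diagonal, a loop at $c$. Put $E^*=\{e^*:e\notin F\}$ and $G^*=Q_0\cup\{e^*:e\in G\}$. The graphs
$$G\ \subset\ G\cup Q\ \supset\ F\cup Q\ \subset\ F\cup Q\cup E^*\ \supset\ Q_0\cup E^*\ \subset\ G^*$$
are all maps. For the fifth, note that $E^*$ cuts $\Sigma$ into one disk around each tree of $F$, and $Q_0$ joins the marked point of each disk to its boundary.

Give the first map the forest $F$, the next three the forest $F\cup s$, and the last two the forest $s$. By (2), $[\Gamma,F]\approx[G^*,s]$. The same holds for $F'$. ∎

In particular the forest of a cut graph is irrelevant up to $\approx$, and we omit it from the notation.

Two cut graphs $G,G^\circ$ differ by an *exchange* if their union is an embedded graph and there is a subgraph $Z\subset G\cap G^\circ$ such that:

- $Z$ contains every vertex of the union;
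- every component of $Z$ contains a marked point or a cycle.

**Lemma 2.3.** *If $G$ and $G^\circ$ differ by an exchange, then $G\approx G^\circ$.*

*Proof.* Let $F_0$ consist of a spanning tree of each unmarked component of $Z$, together with a rooted forest in the other components. Extend $F_0$ to rooted forests of $G$ and of $G^\circ$, and collapse $F_0$ in $G\cup G^\circ$. We get a map with two rooted forests $F,F'$, and by (2) it suffices to compare these.

Each unmarked vertex $v$ now carries a loop $o_v$ coming from $Z$. Since $G$ is nonseparating, the classes $z_v\in H_1(\Sigma;\mathbb Z/2)$ of these loops are independent.

Let $e_v$ be the edge of $F$ that leaves $v$ towards its root. Double it into $e_v^1=e_v$ and $e_v^2$. Split $v$ into two vertices joined by a new edge $t_v$, so that $e_v^1,e_v^2,t_v$ bound a triangle and the two ends of $o_v$ go to different vertices. In homology relative to the new vertex set,
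$$t_v+o_v=z_v,\qquad e_v^1+e_v^2=o_v+z_v .$$

Write $\mathbf t=\{t_v\}$ and $\mathbf o=\{o_v\}$. For any choice of indices $j(v)\in\{1,2\}$, the five sets
$$F\cup\mathbf t,\qquad F\cup\mathbf o,\qquad\{e_v^{j(v)}\}\cup\mathbf o,\qquad F'\cup\mathbf o,\qquad F'\cup\mathbf t$$
are rooted forests. The first and last give the multiarcs we want to compare. By Lemma 2.2 it is enough to make each union of two consecutive forests independent.

The $z_v$ remain independent modulo the span of any rooted forest, because the boundary map is injective on that span and kills the $z_v$. This settles the first, second and fourth unions.

For the third, work modulo the span of $F'\cup\mathbf o$. There $e_v^1+e_v^2=z_v$, so
$$0\ne\bigwedge_v z_v=\sum_j\bigwedge_v e_v^{j(v)} .$$
Some term on the right is nonzero, and we use that choice of $j$. ∎

## 3. Removing crossings

Fix $T$ and $T'$ in minimal position, with common arcs drawn as parallel copies. Call the arcs and triangles of $T'$ *white*. Our cut graphs will be transverse to $T'$. We write $X(G)$ for the set of crossings of $G$ with the interiors of white arcs.

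We start from a cut graph $G_0\subset T$ and shrink this set. If $X(G)$ is empty, then $G\cup T'$ is a map, and (2) gives $G\approx T'$.

Consider a component of the intersection of $G$ with an open white triangle. Call it *removable* if all its ends lie on one closed side, and at least one lies in the interior of that side. We say $G$ is *tight* if it has no removable component and its unmarked vertices are trivalent. Its edges are then called *branches*. The graph $G_0$ is tight.

A cut graph whose unmarked vertices have valence at most three can be *tightened*. Prune the unmarked leaves and forget the unmarked vertices of valence two. Then repeatedly push a removable component across its side, together with whatever lies between the two. These pushes are isotopies that create no crossings and are the identity near the crossings that remain.

A *step* is an exchange that creates no crossings, followed by tightening. By Lemma 2.3 a step costs at most $C$ polygon moves.

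Let $G$ be tight. Its face $D$ is a polygon with two sides for each branch. The components of $T'\setminus G$ are disjoint *chords* of $D$. Tightness gives the following.

- **(T1)** A path in $G$ that enters a white triangle can be continued to another side or to the opposite corner.
- **(T2)** A component of the complement of $G$ in a white triangle meets each side in at most one chord.
- **(T3)** No chord joins a side of $D$ to itself.

For (T2) and (T3), a counterexample would cut off a disk containing a removable component.

**Spirals.** Number the crossings along a branch $b$. The chords joining the two sides of $b$ are parallel in $D$. By (T3) and orientability, they join crossing $j$ to crossing $j+p$, for some fixed $p\ge1$ and all $j$ in an interval $[j_0,j_1]$.

Cut $b$ just before each crossing $j_0+rp$ with $r\ge1$ and $j_0+(r-1)p\le j_1$. Call the pieces *blocks*. A branch with no such chords is a single block. No chord joins a block to itself.

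The blocks other than the first and last are *turns*, and a branch with at least three turns is a *spiral*. The rectangles between its consecutive chords form a *corridor*, which winds around an annulus that $G$ meets only in $b$.

The core of this annulus crosses $G$ once, and crosses $T'$ in $p$ points without backtracking. It is not peripheral, for then $b$ would spiral into the enclosed marked point, contrary to tightness. The cores of distinct spirals are disjoint.

To *remove a turn* in the middle of a spiral, replace it by a short arc across the corridor. This deletes its crossings and preserves tightness. Up to isotopy it is a Dehn twist about the core.

Call two distinct branches *close* if they are joined by a path of at most two branches whose vertices are all unmarked. A branch is close to at most $28$ others.

**Lemma 3.1.** *Choose branches of which no two are close, and delete an open subarc from each. Then every component of the remaining graph contains a marked point or a cycle.*

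*Proof.* We may delete the chosen branches entirely. Suppose some component is an unmarked tree. A vertex of valence at most one in this tree meets two ends of chosen branches, so it is a leaf carrying a chosen loop.

Take a leaf at the end of a longest path. Its neighbor either meets a chosen branch or is adjacent to another leaf. In both cases two chosen branches are close. ∎

The branches can be divided into $29$ classes with no close pair. So one turn can be removed from each of any collection of spirals in $29$ steps.

**Lemma 3.2.** *Let $G$ be tight and $K\ge1$. There is a random step from $G$ that deletes each crossing lying in one of the first $K$ or last $K$ blocks of its branch with probability at least $1/(74K)$.*

*Proof.* Orient the branches. Choose uniformly one of the $2K$ positions "$r$-th from the start" or "$r$-th from the end", with $r\le K$. On each branch take the block in that position, if it exists and has a crossing. Shrink it slightly away from the vertices.

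Say two of these blocks *conflict* if a chord joins them or their branches are close. Any $k$ blocks give $2k$ intervals on $\partial D$, so by outerplanarity fewer than $4k$ pairs are joined by chords. At most $14k$ pairs are close. Hence every subgraph of the conflict graph has a vertex of degree at most $36$, and the graph can be colored with $37$ colors. Let $S$ be a uniformly chosen color class.

For $e\in S$, take the union of the left side of $e$ with the chords issuing from it, and let $N_e$ be a thin neighborhood of this union in $D$. Its frontier consists of arcs disjoint from $T'$. We let two of them start at the endpoints of $e$. Where a chord ends at a marked point, we let the adjacent frontier arcs end there too. Add all these arcs to $G$ to obtain a map $\Gamma$.

The $N_e$ are distinct faces of $\Gamma$, and the only side of a block of $S$ on $\partial N_e$ is the left side of $e$. So $S$ is dual to a forest, and $\Gamma\setminus S$ is a map.

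Extend $Z=G\setminus S$ to a cut graph $G^\circ\subset\Gamma\setminus S$. By Lemma 3.1 this is an exchange. It deletes the crossings on $S$ and creates none, and its unmarked vertices have valence at most three. Finally, tighten. ∎

If twists are allowed as moves, we can already conclude.

**Theorem 3.3.** *Any two triangulations are related by at most $C\kappa\log(2+i(T,T'))$ moves, each of which is a flip, or a power of a Dehn twist about a curve meeting every arc of the current triangulation at most twice.*

*Proof.* In each round, remove all but the first ten and last ten turns of every spiral, then apply Lemma 3.2 with $K=11$. Each crossing disappears with probability at least $1/814$. So some sequence of at most $C\log(2+i(T,T'))$ rounds deletes them all.

The step costs at most $C\kappa$ flips by (1). We perform the twists, of which there are at most $C\kappa$, on the multiarc $[G^*,s]$ from Lemma 2.2. This is a triangulation, because the faces of $G^*$ are triangles.

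A core meets $D$ in one arc. That arc can be drawn so as to avoid $s$ and cross each half-edge at $c$ at most once. The core therefore meets each arc of $[G^*,s]$ at most twice. ∎

## 4. Spirals

Without twist moves, a crossing in the middle of a long spiral has to wait while the turns around it are removed. Moreover, our steps can create spirals that are not present in $T$. We bound the total waiting time by attaching a potential to each crossing.

Fix a crossing $x$ on a white arc $w$. Unless stated otherwise, graphs in this section are tight and have $x$ as a crossing. Orient $w$, so that its points lie *above* or *below* $x$.

Let $U$ be the universal cover of the punctured surface, tiled by white triangles, and fix a lift $\tilde w$ of $w$. A path is *taut* if its lift crosses no white line twice. An *axis* is a lift, crossing $\tilde w$, of a taut essential simple closed curve. We view it as a periodic line $\lambda$ in the dual tree, with period $|\lambda|$.

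Let $U_\lambda$ be the annular cover associated to $\lambda$. The triangles along $\lambda$ project to an annulus $B_\lambda\subset U_\lambda$, whose ideal vertices we count as boundary points. We keep the names $w$ for the image of $\tilde w$ and $G$ for the preimage of $G$. We use two standard facts.

- **(A1)** Distinct axes $\lambda,\mu$ overlap in a segment shorter than $|\lambda|+|\mu|$. Otherwise the commutator of their generators fixes a point of the tree.
- **(A2)** A simple taut path in $B_\lambda$ crosses $w$ always in the same direction, and at monotone heights. If it crosses $w$ twice and has both ends on $\partial B_\lambda$, then, followed upwards, it runs from the bottom boundary to the top one. To see this, cut $B_\lambda$ along $w$ into a rectangle.

By (A2), a lift of a simple arc or curve that follows an axis for two periods, and is not that axis, must cross it.

Let $r(\mu,\lambda)$ be the largest $k$ such that $\lambda$ follows $\mu$ for $k$ periods of $\mu$ on each side of $\tilde w$. By (A1),
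$$r(\nu,\mu)=r(\nu,\lambda)\quad\text{if }|\nu|<|\mu|\text{ and }r(\mu,\lambda)\ge3.\tag{3}$$
Also by (A1), distinct axes $\mu$ with $r(\mu,\lambda)\ge3$ have distinct periods.

A *coil* is a simple taut path in $B_\lambda$ that meets $G$ in at most one point. The *depth* $\operatorname{dep}_\lambda(G)$ is the largest $k$ such that some coil crosses $w$ at least $k$ times on each side of $x$. We first express depth in terms that are invariant under isotopy.

**Winding.** For any cut graph $G$, tight or not, its preimage in $U_\lambda$ contains at most one cycle. Otherwise it would enclose a relatively compact face, whereas every face has a puncture on its boundary. Two simple paths in this preimage therefore meet in at most two components.

A *transversal* of $G$ is a proper simple line in this preimage, running from the bottom end of $U_\lambda$ to the top end. Transversals exist because $[G,F]$ fills. For a segment $J\subset w$, let $n_J(\pi)$ be the algebraic intersection number of a path $\pi$ with the interior of $J$.

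- **(W1)** If simple paths $\pi,\pi'$ cross an annulus containing $J$ from bottom to top, and meet in boundedly many components, then $|n_J(\pi)-n_J(\pi')|\le C$.

Indeed, the lifts of $\pi$ cut the universal cover of the annulus into numbered strips. Up to a bounded error, $n_J(\pi)$ is the difference of the numbers at the ends of $J$. A lift of $\pi'$ meets boundedly many strips, so the two numberings agree up to a shift and a bounded error.

Thus $n_J(G)$, computed with any transversal, is defined up to an error $C$.

- **(W2)** If $k$ consecutive crossings of a coil with $w$ span a segment $J$, then $n_J(G)=\pm k$ up to an error $C$. The sign is the direction in which the coil travels when followed upwards.

Indeed, this part of the coil, closed up by $J$, goes $k-1$ times around the annulus, and a transversal meets the coil at most once.

**Lemma 4.1.** *Up to an error $C$, $\operatorname{dep}_\lambda(G)$ is the largest $k$ with the following property. There are segments $J^-$ below $x$ and $J^+$ above $x$, with endpoints in $X(G)$, such that $n_{J^-}(G)$ and $n_{J^+}(G)$ have the same sign and absolute value at least $k$.*

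*Proof.* A coil gives such segments by (W2), since moving their ends to the nearest crossings changes $n_J$ by at most two.

Conversely, suppose the segments are given. As $G$ has at most one cycle in $U_\lambda$, some simple path $\theta$ crosses $B_\lambda$ and meets $G$ at most once. Choose it to cross as few white lines as possible. By (T2), each of its at most two pieces in the complement of $G$ is taut.

Take a path in $G$ that crosses $B_\lambda$, and use (T1) to extend it to a transversal that never returns to $B_\lambda$. By (W1), $n_{J^\pm}(\theta)$ agrees with $n_{J^\pm}(G)$ up to $C$.

If the pieces of $\theta$ travel in the same direction, then $\theta$ is a coil. Otherwise keep only the piece whose direction is the sign of $n_{J^\pm}(G)$. Either way we get a coil with at least $k-C$ crossings in each of $J^\pm$. ∎

**Lemma 4.2.** *If $G'$ is obtained from $G$ by a step, then $\operatorname{dep}_\lambda(G')\le\operatorname{dep}_\lambda(G)+C$.*

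*Proof.* Let $G^\circ$ be the graph before tightening, and let $Z$ be the subgraph given by the exchange. Let $J$ have its endpoints in $X(G')$. Tightening is the identity near these points, so it preserves $n_J$. By Lemma 4.1 it suffices to show that $|n_J(G)-n_J(G^\circ)|\le C$.

Choose a transversal of each graph. Then choose a compact annulus $R\subset U_\lambda$ so large that each transversal has a subpath which crosses $R$ and contains all its intersections with $J$.

A component of $Z\cap R$ that misses $\partial R$ is a finite cover of an unmarked component of $Z$, so it contains a cycle. There is at most one such component. Hence $\partial R\cup(Z\cap R)$ has at most three components, and it contains all vertices in $R$.

It follows that each of $G$ and $G^\circ$ contains a simple path across $R$ made of at most three paths in $Z$ and two other edges, or parts of edges. These two paths meet in boundedly many components. Each also meets the chosen subpath in its own graph in at most two components. Now apply (W1) three times. ∎

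**Lemma 4.3.** *Suppose $\operatorname{dep}_\lambda(G)\ge20$.*

*(a) A simple taut path in $G$ through $x$ follows $\lambda$, on each side, for $\operatorname{dep}_\lambda(G)-3$ periods or until it ends. It reaches no marked point during these periods.*

*(b) If $|\mu|<|\lambda|$ and $r(\mu,\lambda)\ge3$, then $\operatorname{dep}_\mu(G)\ge r(\mu,\lambda)-C$.*

*Proof.* Take a coil that realizes the depth.

(a) Its consecutive turns and $w$ bound a chain of rectangles in the interior of $B_\lambda$. The path starts in this chain, cannot turn back, and crosses the coil at most once.

(b) The coil has a subpath $\rho^+$, disjoint from $G$, with seven consecutive crossings of $w$ above $x$. Since $\rho^+$ lies in the disk $D$, we can make it simple on $\Sigma$ without changing the chords it crosses. Lift it so that its middle crossing is on $\tilde w$.

By (A1), this lift runs through the whole overlap of $\lambda$ and $\mu$. It therefore gives a simple taut path across $B_\mu$, with at least $r(\mu,\lambda)$ crossings of $w$ before the middle one and as many after it. By monotonicity, at least $r(\mu,\lambda)$ of these lie above $x$.

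In the same way we get a path $\rho^-$ with $r(\mu,\lambda)$ crossings below $x$. The two paths enter and leave $B_\mu$ through the same white lines. By (A2) they travel in the same direction when followed upwards. Now apply (W2) and Lemma 4.1. ∎

**The potential.** Fix $L\ge L_0$, large compared with all the constants that have appeared in this section. Put
$$\Psi(\lambda)=\sum_{\substack{|\mu|<|\lambda|\\ r(\mu,\lambda)\ge2L}}r(\mu,\lambda),\qquad
\psi(G)=\max_{\operatorname{dep}_\lambda(G)\ge L}\big(\operatorname{dep}_\lambda(G)+\Psi(\lambda)\big),$$
with $\psi(G)=0$ if no axis qualifies. From now on $C$ may depend on $L$.

**Lemma 4.4.** *The potential has the following properties.*

*(a) $\psi(G_0)\le\tau(T,T')$.*

*(b) A step increases $\psi$ by at most $C$.*

*(c) If $x$ lies on a spiral of $G$ with axis $\lambda$, with at least $L+2$ turns on each side, then $\psi(G)\le\operatorname{dep}_\lambda(G)+\Psi(\lambda)+C$.*

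*Proof.* (a) Let $\lambda$ realize $\psi(G_0)$. By Lemma 4.3(a), the arc of $T$ through $x$ follows $\lambda$ for $\operatorname{dep}_\lambda(G_0)-3$ periods on each side. By (A1), it then follows each $\mu$ in the sum $\Psi(\lambda)$ for $r(\mu,\lambda)$ periods on each side.

By (A2) the arc crosses all these axes. So each term of $\psi(G_0)$ is at most $d_\gamma(T,T')$ for the corresponding curve $\gamma$, and each term is at least $L_0$. By (3) and (A2), these curves intersect pairwise.

(b) Let the step lead from $G$ to $G'$, and let $\lambda$ realize $\psi(G')$. If $\operatorname{dep}_\lambda(G)\ge L$, Lemma 4.2 gives the claim.

Otherwise the same lemma gives $\operatorname{dep}_\lambda(G')\le2L$ and $\operatorname{dep}_\lambda(G)\ge20$. If $\Psi(\lambda)=0$ we are done. If not, let $\mu$ be the axis of largest period in the sum. By (3), $\Psi(\lambda)=r(\mu,\lambda)+\Psi(\mu)$. Since $r(\mu,\lambda)\ge2L$, Lemma 4.3(b) shows that $\operatorname{dep}_\mu(G)\ge L$ and that
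$$\psi(G)\ge\operatorname{dep}_\mu(G)+\Psi(\mu)\ge\Psi(\lambda)-C\ge\psi(G')-2L-C.$$

(c) Let $\mu\ne\lambda$ satisfy $\operatorname{dep}_\mu(G)\ge L$. Apply Lemma 4.3(a) to $\mu$ and the part of the spiral around $x$.

Suppose $|\mu|\le|\lambda|$. By (A1) the spiral cannot follow $\mu$ all the way on either side. So $r(\mu,\lambda)\ge\operatorname{dep}_\mu(G)-3$, and then $|\mu|<|\lambda|$. By (3), every term of $\Psi(\mu)$ occurs in $\Psi(\lambda)$. So does $r(\mu,\lambda)$, unless it is less than $2L$. Hence
$$\operatorname{dep}_\mu(G)+\Psi(\mu)\le\Psi(\lambda)+2L+3 .$$

Suppose instead that $|\mu|>|\lambda|$. Then $r(\lambda,\mu)\ge3$, so $\mu$ crosses $\lambda$ and all its translates along $\mu$. A coil for $\mu$ has a subpath in a single face that follows $\mu$ for $L-1$ periods. The lift of this subpath crosses two different lifts of the core of the spiral. But the core meets $D$ in a single arc, so a lift of $D$ meets only one lift of the core. This case is therefore impossible. ∎

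Given an integer $A\ge L$, we *peel* $G$ as follows. In each spiral with at least $2A+20$ turns, remove the $A$ turns that follow the first ten and the $A$ turns that precede the last ten. This takes at most $58A$ steps.

Say that $x$ is *stuck* if, after peeling, it lies on a spiral with at least $A+10$ turns on each side.

**Lemma 4.5.** *Let $G'$ be obtained by peeling $G$. If $x$ is stuck, then $\psi(G')\le\psi(G)-A+C$, where $C$ does not depend on $A$.*

*Proof.* The spiral through $x$ is long enough to have been peeled, and $x$ lies between the two places where turns were removed. Let $\lambda$ be its axis, and take a coil realizing $\operatorname{dep}_\lambda(G')$. Since the coil meets $G'$ at most once, it follows the corridor of this spiral near $x$. Prolong it along the corridor, if necessary, until it passes both places.

Suppose the coil reaches a place where turns were removed from some spiral. Such a place is flanked by ten turns on either side, so the coil has followed that spiral for at least five periods. The cores are disjoint, so by (A2) the corresponding lift of that spiral has axis $\lambda$.

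Reinserting the turns therefore only adds periods of $\lambda$ to the coil, in its direction of travel. We obtain a coil for $G$ with at least $A$ more crossings on each side of $x$. Thus $\operatorname{dep}_\lambda(G)\ge\operatorname{dep}_\lambda(G')+A\ge L$, and Lemma 4.4(c) gives
$$\psi(G')\le\operatorname{dep}_\lambda(G')+\Psi(\lambda)+C\le\psi(G)-A+C.\qquad∎$$

*Proof of Theorem 1.3.* A *round* consists of peeling, followed by the random step of Lemma 3.2 with $K=A+11$. By Lemmas 4.4(b) and 4.5 we can fix $A$ so that the potential of a surviving crossing drops by at least one in any round where it is stuck.

In any other round its potential grows by at most a constant $C_1$. In such a round the crossing lies in one of the first $K$ or last $K$ blocks of its branch, so it is deleted with conditional probability at least $q=1/(74K)$.

Choose $m\le C\log(2+i(T,T'))$ with $|X(G_0)|(1-q)^m<1$. With positive probability, no crossing survives $m$ rounds in which it is not stuck. Fix such an outcome.

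Potentials are nonnegative and start at most at $\tau(T,T')$. So a crossing survives at most $\tau(T,T')+C_1m$ rounds in which it is stuck. All crossings have therefore disappeared after $\tau(T,T')+(C_1+1)m+1$ rounds. Each round costs at most $C$ polygon moves. ∎

## 5. Hyperbolic surfaces

The surface $X_T$ is the quotient of the upper half-plane by a subgroup of $\mathrm{PSL}_2(\mathbb Z)$, and $T$ lifts to the Farey tessellation. In particular its systole is at least $2\operatorname{arccosh}(3/2)>\sqrt3$. Conformally, $X_T$ is made of equilateral triangles with their vertices removed.

We use Wolpert's inequality [Wo]: between surfaces at Teichmüller distance $d$, the length of a closed geodesic changes by a factor of at most $e^{2d}$.

**Lemma 5.1.** *We have $d_\varepsilon(X_T,X_{T'})\le d_s(T,T')$.*

*Proof.* A flip replaces a rhombus made of two equilateral triangles by another one. The affine map between them has dilatation $3$ and is isometric on the sides. So a simultaneous flip moves $X_T$ a Teichmüller distance of at most $\frac12\log3<1$. By Wolpert's inequality the systole is at least $1$ along the connecting geodesic. ∎

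**Lemma 5.2.** *If $X_T$ and $X_{T'}$ are at Teichmüller distance $d$, then $\log(2+i(T,T'))\le2d+C\log\kappa$.*

*Proof.* In the universal cover of $X_T$, a lift of an arc $a\in T'$ joins reduced fractions $u/v$ and $u'/v'$. Put $\Delta=|uv'-u'v|$. Let $p_1,p_2$ be the positive primitive parabolics of the covering group at its two ends. Their widths $m_1,m_2$ are vertex degrees of $T$, so they are at most $2\kappa$. A direct computation gives
$$|\operatorname{tr}(p_1p_2^{-1})|=2+m_1m_2\Delta^2 .$$

On $X_{T'}$ the same element has trace at most $2+4\kappa^2$, since there $a$ is a Farey edge. Wolpert's inequality gives $\log\Delta\le Ce^{2d}\log\kappa$.

By the Euclidean algorithm, the Farey edges crossed by the lift form at most $C(1+\log\Delta)$ fans. Each fan has at most $C\kappa$ edges, because the lift is disjoint from its translates under the parabolic fixing the center of the fan. Summing over $a$ gives $i(T,T')\le C\kappa^2e^{2d}\log\kappa$. ∎

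**Lemma 5.3.** *If $L_0$ is a sufficiently large constant, then $\tau(T,T')\le C(d_\varepsilon(X_T,X_{T'})+1)$.*

*Proof.* We first find a constant $M$ such that the following hold for all surfaces $X,Y$ in the thick part.

1. If $X,Y$ are at Teichmüller distance at most $1$, then $d_\gamma(X,Y)\le M$.
2. If $\beta$ and $\gamma$ intersect, then $\min\{d_\beta(X,\gamma),d_\gamma(X,\beta)\}\le M$.
3. $d_\gamma(X_T,T)\le M$.

Suppose a geodesic crosses the axis of $\gamma$ and projects onto a segment of length $h$ of that axis. Then its distance $d_\gamma$ from $X$ is at most $2+h/\ell_X(\gamma)$, and $\ell_X(\gamma)\ge\varepsilon$. So in each case we must bound $h$.

For (1), the boundary map is uniformly quasisymmetric. It takes a geodesic orthogonal to the axis to one with bounded projection.

For (2), suppose lifts of $\beta$ and $\gamma$ have projections longer than $\ell_X(\beta)+\ell_X(\gamma)+C$. Then the commutator of their generators moves some point of these lifts by an amount that tends to zero as $C$ grows. This is impossible for large $C$, because simple closed geodesics avoid the standard cusp neighborhoods, and $X$ is thick. The twisting about the longer of the two curves is therefore bounded.

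For (3), Hurwitz's theorem provides a $\mathrm{PSL}_2(\mathbb Z)$-translate of the axis of Euclidean diameter at least $2$. This translate crosses a vertical Farey edge at an angle of at least $\pi/3$.

Now choose thick surfaces $X_T=X_0,\dots,X_N=X_{T'}$, with consecutive ones at distance at most $1$ and with $N\le d_\varepsilon(X_T,X_{T'})+2$. Take $L_0=12M$, and let $\mathcal Y$ realize $\tau(T,T')$. For $\gamma\in\mathcal Y$, (3) gives $d_\gamma(X_0,X_N)\ge10M$.

Call an index $j$ *active* for $\gamma$ if both $d_\gamma(X_0,X_j)$ and $d_\gamma(X_j,X_N)$ exceed $2M$. By (1), $\gamma$ has at least $d_\gamma(X_0,X_N)/(2M)$ active indices.

No index is active for two curves $\beta,\gamma\in\mathcal Y$. If $j$ were, then by (2) we could assume $d_\beta(X_j,\gamma)\le M$. Both $d_\beta(X_0,\gamma)$ and $d_\beta(X_N,\gamma)$ would then exceed $M$. Applying (2) at $X_0$ and $X_N$ would give $d_\gamma(X_0,X_N)\le2M$, a contradiction. Summing over $\mathcal Y$ and using (3) proves the lemma. ∎

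*Proof of Theorem 1.1.* The lower bound is Lemma 5.1. Theorem 1.3 and Lemmas 5.2 and 5.3 give
$$\delta(T,T')\le C\big(d_\varepsilon(X_T,X_{T'})+\log\kappa\big),$$
and both upper bounds follow from (1). ∎

The same lemmas give a purely combinatorial estimate. With $E=\log(2+i(T,T'))+\tau(T,T')$,
$$E/C-\log\kappa\le d_s(T,T')\le CE\log\kappa .$$

## 6. Lower bounds and further questions

*Proof of Theorem 1.2.* Let $\gamma$ bound a subsurface $Y$ of genus $h=g-1$ that contains no marked point. Let $\phi$ be the Dehn twist about $\gamma$.

Complete $\gamma$ to a pants decomposition and give all its curves length $1$. By the collar lemma this surface is thick, and it stays thick during a full twist about $\gamma$. The twist can be realized in the collar by a path of bounded Teichmüller length. Hence $|\phi|_\varepsilon\le C$.

The arcs of any triangulation, intersected with $Y$, generate $H_1(Y,\partial Y)$. So at least $2h$ distinct arcs cross $\gamma$. If $d_f(T,T'')\le2h-1$, then one of these arcs of $T$ belongs to $T''$, and $d_\gamma(T,T'')\le2$.

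Next, an arc with $m$ crossings with a triangulation has at most $2m+1$ crossings after a simultaneous flip. Put $s=\lfloor\log_2(2h)\rfloor$ and suppose $d_s(T,T'')\le s$. Then each arc of $T''$ crosses $T$ fewer than $2h$ times. If lifts of arcs of $T$ and $T''$ crossed the annular cover and met twice, the second would follow $\gamma$ for a full period. It would then cross $T$ at least $2h$ times. So again $d_\gamma(T,T'')\le2$.

On the other hand, $d_\gamma(T,\phi^kT)\ge k-C$. Cut a path from $T$ to $\phi^kT$ into pieces of $s$ simultaneous flips, or of $2h-1$ flips. The triangle inequality gives $|\phi|_s\ge s/2$ and $|\phi|_f\ge h-\frac12$. ∎

A Dehn twist about a nonseparating curve behaves differently. It is a single flip in a suitable triangulation, while its translation length for $d_\varepsilon$ is bounded below, by Lemma 5.3. No rescaling of $d_s$ can therefore remove the logarithm. When $n$ is at most a fixed power of $g$, the large scale distortion of $T\mapsto X_T$ has order exactly $\log\kappa$.

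When $n$ is much larger than $g$, we only know that this distortion lies between the orders $\log(g+2)$ and $\log(g+n)$. The example uses genus that is cut off from all marked points, which cannot happen on a sphere. It would be interesting to know whether the distortion is bounded for punctured spheres.

We do not know whether the additive terms in Theorem 1.1 are optimal. Finally, Theorem 1.2 concerns triangulations up to isotopy. It gives no lower bound on the diameter of the modular graph studied in [DP1], and our results do not determine the order of that diameter.
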